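\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}

\title{Determinant expressions for arbitrary Abelian functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H42, 14H40, 14H60, 14K25}

\begin{document}
\maketitle

\section{Introduction}

Two classical identities turn products of the Weierstrass function $\sigma(u)$ into determinants. Put $x=\wp$ and $y=\frac12\wp'$, and let $\varphi_1,\varphi_2,\dots$ be the monomials $1,x,y,x^2,yx,\dots$. The identity of Frobenius and Stickelberger \cite{FS} is
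\begin{equation}\label{FS}
\frac{\sigma(u_1+\dots+u_n)\prod_{i<j}\sigma(u_i-u_j)}{\sigma(u_1)^n\cdots\sigma(u_n)^n}
=\pm\det\bigl(\varphi_j(u_i)\bigr)_{1\le i,j\le n},
\end{equation}
and its confluent case is the identity of Kiepert \cite{K},
\begin{equation}\label{Ki}
1!\,2!\cdots(n-1)!\,\frac{\sigma(nu)}{\sigma(u)^{n^2}}
=\pm\det\bigl(\varphi_j^{(i-1)}(u)\bigr)_{1\le i,j\le n}.
\end{equation}

\^Onishi \cite{O3} carried both over to the curve $y^2=x^7+\cdots$ of genus three. The monomials are now $1,x,x^2,x^3,y,x^4,yx,\dots$, and the $u_i$ are the Abel images of points $P_i$ of the curve. His Theorem 3.2 says that, for $n\ge3$,
\begin{equation}\label{On}
\Phi_n:=\pm\frac{\sigma(u_1+\dots+u_n)\prod_{i<j}\sigma_3(u_i-u_j)}{\sigma_2(u_1)^n\cdots\sigma_2(u_n)^n}
=\det\bigl(\varphi_j(P_i)\bigr)_{1\le i,j\le n}.
\end{equation}
Here $\sigma_2$ and $\sigma_3$ are partial derivatives of $\sigma$, and the sign depends only on $n$.

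Later work enlarged the class of curves. All hyperelliptic curves were treated by \^Onishi \cite{Og}, the $(n,s)$-curves by Nakayashiki and Yori \cite{N,NY}, and the telescopic curves by Ayano and Nakayashiki \cite{AN}. If the prime form is admitted, the formula for an arbitrary curve goes back to Fay \cite[Chapter II]{F}. Hesketh \cite{He} has recently given a version for $(n,s)$-curves in which one argument is unrestricted. In all these formulae the function evaluated at the sum is $\sigma$, or a derivative which takes its place on a stratum where $\sigma$ vanishes.

In this paper we vary that function. We show that \emph{every} Abelian function with poles only on the theta divisor has a formula of type \eqref{On}, on every curve, once the monomials are replaced by column vectors of polynomials. We also find the optimal order of growth of the height of the columns.

To state the results, let $C$ be a compact Riemann surface of genus $g\ge2$, and let $\infty$ be any point of $C$. Let $A$ be the ring of meromorphic functions on $C$ with no pole outside $\infty$. For the curve above these are the polynomials in $x$ and $y$. Let $J$ be the Jacobian and $\Theta$ its theta divisor. We write $L(m)$ for the space of meromorphic functions on $J$ with poles of order at most $m$ along $\Theta$ and no others. The theta quotient $\Phi_n$ has a meaning for every such $C$ (Lemma \ref{rankone}).

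Our main result, Theorem \ref{main}, is the following. \emph{There is a constant $c=c(C,\infty)$ such that, for every nonzero $F\in L(m)$ and every integer $r\ge c\,m^{g/2}$, some $\CC$-basis $v_1,v_2,\dots$ of $A^r$ satisfies}
\begin{equation}\label{new}
F(u_1+\dots+u_n)\,\Phi_n^{\,r}=
\begin{vmatrix}
v_1(P_1)&v_2(P_1)&\cdots&v_{rn}(P_1)\\
\vdots&\vdots&&\vdots\\
v_1(P_n)&v_2(P_n)&\cdots&v_{rn}(P_n)
\end{vmatrix}
\qquad\text{\emph{for all} } n\ge g.
\end{equation}
The case $F=1$, $r=1$ of \eqref{new} is \eqref{On}, and the shape of that formula is kept. The entries are polynomials, and each block of $r$ rows involves only one point. A single sequence of columns serves for all $n$, and it is arranged by the order of the pole at $\infty$, measured in a suitable frame. In genus three, $F$ may be any polynomial in Baker's functions $\wp_{jk},\wp_{jkl},\dots$ that does not vanish identically, and $r=O(m^{3/2})$.

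As a consequence, every meromorphic function on an Abelian variety, taken at a sum of points of a generating curve, is a quotient of two such determinants (Corollary \ref{ratio}). The corresponding extension of \eqref{Ki} is Theorem \ref{kiepert}.

The result is sharp in three respects.

First, no other functions have such a formula, because \eqref{new} forces $F\in L(r)$ (Lemma \ref{divisor}).

Second, the order $m^{g/2}$ cannot be lowered. For a general $F\in L(m)$, columns arranged by pole order require $r\ge m^{g/2}/\sqrt{g-1}$. Arbitrary columns, even if they are allowed to change with $n$, can gain at most a factor of order $\log m$ (Theorem \ref{lower}).

Third, the left side of \eqref{new} contains the theta function $\sigma^mF$ together with the further factor $\sigma^{r-m}$. One would like to remove this factor, if necessary by passing to a power of $F$. On a very general curve of any genus $g\ge3$ this is impossible, and the obstruction is the Ceresa cycle (Theorem \ref{ceresa}). On a hyperelliptic curve we can remove it for polynomials in $\wp_{1g},\dots,\wp_{gg}$. For the other functions on a hyperelliptic Jacobian we leave this question open (Remark \ref{hyp}).

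Determinants of block matrices are known in the theory of non-abelian theta functions; see G\'omez Gonz\'alez and Plaza Mart\'{\i}n \cite{GP}, and Ben-Zvi and Biswas \cite{BB}. There a vector bundle is given and its theta function is computed. We solve the inverse problem: every divisor in $|m\Theta|$ becomes the theta divisor of a semistable bundle of rank $r=O(m^{g/2})$ when $(r-m)\Theta$ is added to it.

The proof writes $F$ as a linear combination of products of Szeg\H o kernels along closed walks with a common starting point. Such a combination is turned into a determinant by the device which Valiant \cite{V} used for polynomials. The order $m^{g/2}$ comes from splitting the monomials into two families, as Boralevi, van Doornmalen, Draisma, Hochstenbach and Plestenjak \cite{BDDHP} did for polynomials in a fixed number of variables.

Section 2 contains the facts on theta functions that we need. Sections 3 and 4 extend \eqref{FS} and \eqref{Ki}, and Section 5 proves the three assertions on sharpness.

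Throughout, $C^\circ=C\setminus\{\infty\}$, and $H^0(D)$ is the Riemann--Roch space of a divisor $D$ on $C$. ``General'' means outside a proper closed algebraic subset, and ``very general'' means outside countably many of them.

\section{The Theta Function and Closed Walks}

Choose a basis $\varphi_1=1,\varphi_2,\dots$ of $A$ with strictly increasing orders of pole, and put
\[
\Delta_n(P_1,\dots,P_n)=\det\bigl(\varphi_j(P_i)\bigr)_{1\le i,j\le n}.
\]
For $n\ge g$, the functions $\varphi_1,\dots,\varphi_n$ form a basis of $H^0((n+g-1)\infty)$.

Fix a canonical homology basis $\alpha_j,\beta_j$, and write $J=\operatorname{Pic}^0(C)=\CC^g/\Lambda$ by means of the normalized differentials. Let $\widetilde C$ be the universal covering of $C$. The Abel map, based at a fixed lift of $\infty$, is denoted by $u(P)=(u^{(1)}(P),\dots,u^{(g)}(P))$. We extend it additively to formal sums of points of $\widetilde C$.

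Let $\Theta\subset J$ be the set of classes $u$ for which $(g-1)\infty-u$ is effective, and let $\theta$ be a translate of Riemann's theta function with divisor $\Theta$. Then $\dim L(m)=m^g$. The ring $R=\bigcup_mL(m)$ is the coordinate ring of the smooth affine variety $J\setminus\Theta$.

We use the following classical facts \cite[Chapters I and II]{F}.
\begin{itemize}
\item If $P\mapsto\theta(u+u(P))$ is not identically zero, then the class $g\infty-u$ contains exactly one effective divisor, and this is the divisor of that function.
\item After trivializing the half-order differentials on $\widetilde C$, the prime form $E(P,Q)$ is an antisymmetric holomorphic function on $\widetilde C\times\widetilde C$. It vanishes exactly where $P$ and $Q$ lie over the same point of $C$, and to the first order.
\item The quotient $E(P,Q)/E(P,Q')$ is unchanged when $P$ describes $\alpha_j$. It is multiplied by $\exp2\pi\sqrt{-1}\,(u^{(j)}(Q)-u^{(j)}(Q'))$ when $P$ describes $\beta_j$.
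\end{itemize}
The next two lemmas are classical in substance. We prove them in the form in which they will be used.

\begin{lemma}\label{HD}
There is a holomorphic function $w$ on $\widetilde C$, whose divisor is the pull-back of $(g-1)\infty$, with the following property. For every formal sum $D=\sum a_iP_i$ of degree $d$, the function
\[
H_D(P)=\frac{\theta(u(D)+u(P))\prod_iE(P,P_i)^{a_i}}{E(P,\infty)^{d+1}\,w(P)}
\]
is single-valued on $C$. If it is not identically zero, it spans $H^0((d+g)\infty-D)$.
\end{lemma}

\begin{proof}
Take $D'=P'_1+\dots+P'_g$ over $C^\circ$ with $\Delta_g(P'_1,\dots,P'_g)\ne0$. Then $H^0((2g-1)\infty-D')=0$, so $\theta(u(D'))\ne0$. The function $\Delta_{g+1}(P,P'_1,\dots,P'_g)$ of $P$ has divisor $D'+B'-2g\infty$ with $B'$ effective. Hence $B'$ is the divisor of $\theta(u(D')+u(P))$. Define $w$ by requiring $H_{D'}$ to be this function. Then $w$ has the stated divisor.

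Let $D$ be arbitrary. The quotient $\theta(u(D)+u(P))/\theta(u(D')+u(P))$ has multiplier $1$ along $\alpha_j$ and multiplier $\exp2\pi\sqrt{-1}\,(u^{(j)}(D')-u^{(j)}(D))$ along $\beta_j$. The prime forms in $H_D/H_{D'}$ have the inverse multipliers, so $H_D$ is single-valued. If $H_D\ne0$, its divisor is $D+B-(d+g)\infty$, where $B$ is the only effective divisor in its class.
\end{proof}

\begin{lemma}\label{rankone}
Let $n\ge g$ and $u_i=u(P_i)$. There is a constant $c_n\ne0$ such that
\[
\Phi_n:=c_n\frac{\theta(u_1+\dots+u_n)\prod_{i<j}E(P_i,P_j)}{\prod_iE(P_i,\infty)^n\,w(P_i)}=\Delta_n(P_1,\dots,P_n).
\]
\end{lemma}

\begin{proof}
Neither $\Delta_n$ nor the fraction vanishes identically, the latter because $C^n\to J$ is onto. Fix all the points but one in general position, and let $D$ be their sum. As a function of the remaining point, the fraction is a nonzero multiple of $H_D$, and $\Delta_n$ lies in $H^0((n+g-1)\infty-D)$. By Lemma \ref{HD} their quotient does not depend on that point. This applies to each of the $n$ points.
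\end{proof}

For the curve of \cite{O3}, this $\Phi_n$ is therefore the function in \eqref{On}. For the curves of \cite{Og,NY,AN} it is likewise a quotient of derivatives of $\sigma$.

From now on we lift the points of $C$ to a fixed fundamental polygon. Define functions of $u\in\CC^g$ by
\[
S(P,Q)=S(P,Q;u)=\frac{\theta(u+u(P)-u(Q))}{\theta(u)\,E(P,Q)}\quad(P\ne Q),\qquad S(P,P)=1.
\]
The first is the Szeg\H o kernel, and the second is a convention. Fay's identity \cite[Corollary 2.19]{F} states that, for $2k$ distinct points,
\begin{equation}\label{fay}
\det\bigl(S(P_i,Q_j)\bigr)_{1\le i,j\le k}
=\frac{\prod_{i<j}E(P_i,P_j)E(Q_j,Q_i)}{\prod_{i,j}E(P_i,Q_j)}\cdot
\frac{\theta\bigl(u+\sum u(P_i)-\sum u(Q_j)\bigr)}{\theta(u)}.
\end{equation}
For a point $Y$ with a local coordinate $z$, let $\partial_Y$ be differentiation with respect to $u$ in the constant direction $(du/dz)(Y)$.

\begin{lemma}\label{deriv}
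If $P,Q,Y$ are distinct, there are constants $\kappa_1,\kappa_2$, independent of $u$, such that
\[
\partial_YS(P,Q)=\kappa_1S(P,Q)+\kappa_2S(P,Y)S(Y,Q).
\]
\end{lemma}

\begin{proof}
This is a well-known limit of \eqref{fay}. Apply \eqref{fay} to the pairs $(P,Y')$ and $(Q,Y)$, and put $t=u(Y')-u(Y)$. The result can be written as
\[
\frac{E(P,Y')E(Y,Q)}{E(P,Y)E(Y',Q)}\,S(P,Q;u+t)
=S(P,Q)-E(Y',Y)\,S(P,Y)S(Y',Q)\,\frac{\theta(u)}{\theta(u+t)}.
\]
Differentiate with respect to $z(Y')$ at $Y'=Y$.
\end{proof}

A \emph{closed walk from $Q$} is a sequence $\gamma=(Q_0,\dots,Q_l)$ of points of $C^\circ$ with $Q_0=Q_l=Q$. We put
\[
S_\gamma=\prod_{i=1}^{l}S(Q_i,Q_{i-1}).
\]
The shifts $u(Q_i)-u(Q_{i-1})$ add up to zero, so $S_\gamma$ is periodic. It is a nonzero element of $R$.

\begin{lemma}\label{gen}
The functions $S_\gamma$, with arbitrary starting points, generate $R$ as a $\CC$-algebra.
\end{lemma}

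\begin{proof}
Let $m\ge2$, and consider the span of the functions
\begin{equation}\label{prod}
\prod_{i=1}^m\frac{\theta(u+a_i)}{\theta(u)},\qquad a_1+\dots+a_m=0.
\end{equation}
The corresponding divisors in $|m\Theta|$ are permuted by the translations by $m$-torsion points. Hence the span is stable under the theta group of $\cO_J(m\Theta)$. This group acts irreducibly on $L(m)$ \cite[\S1, Theorem 2]{M}, so the span is $L(m)$. By analyticity, the same is true if $(a_1,\dots,a_m)$ runs only through a nonempty open subset of $\{\sum a_i=0\}$.

We may therefore take $a_i=u(D_i)-u(D_{i-1})$, where $D_1,\dots,D_m$ are disjoint sets of $g$ points of $C^\circ$ and $D_0=D_m$. By \eqref{fay}, the function \eqref{prod} is then a constant multiple of
\[
\prod_{i=1}^m\det\bigl(S(P,Q)\bigr)_{P\in D_i,\ Q\in D_{i-1}}.
\]
Each term in the expansion of this product is $\pm\prod_QS(\pi Q,Q)$ for a permutation $\pi$ of the $mg$ points. Decomposing $\pi$ into cycles, we see that the term is, up to sign, a product of functions $S_\gamma$.
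\end{proof}

The construction in Section 3 needs all the walks to start from the same point.

\begin{proposition}\label{span}
Let $Q_0\in C^\circ$. The functions $S_\gamma$, where $\gamma$ is a closed walk from $Q_0$, span $R$ as a vector space.
\end{proposition}

\begin{proof}
Since $R$ is finitely generated, Lemma \ref{gen} gives closed walks $\gamma_1,\dots,\gamma_s$ such that the $S_{\gamma_j}$ generate $R$. Let $\Gamma$ be the set of closed walks from $Q_0$ which pass through the starting points of all the $\gamma_j$. Let $I\ne0$ be the span of the $S_\gamma$ with $\gamma\in\Gamma$.

If $\gamma\in\Gamma$, we can insert $\gamma_j$ into $\gamma$. This gives $\gamma'\in\Gamma$ with $S_{\gamma'}=S_\gamma S_{\gamma_j}$. So $I$ is an ideal of $R$.

If $\gamma\in\Gamma$ and $Y\in C^\circ$ is not on $\gamma$, then $\partial_YS_\gamma\in I$ by Lemma \ref{deriv} and the Leibniz rule. The vectors $(du/dz)(Y)$ for these $Y$ span $\CC^g$. So $I$ is stable under all the $\partial/\partial u^{(j)}$.

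Suppose that $I\ne R$. Then the elements of $I$ have a common zero in $J\setminus\Theta$, and all their derivatives vanish there too. This forces $I=0$, a contradiction.
\end{proof}

\section{The Formula of Frobenius and Stickelberger for Abelian Functions}

For column vectors $v_1,\dots,v_{rn}$ of height $r$, we denote the determinant in \eqref{new} by $[v_1,\dots,v_{rn}]$. A sequence $v_1,v_2,\dots$ in $A^r$ will be called an \emph{ordered basis} if there is an invertible $r\times r$ matrix $G$ of meromorphic functions on $C$ such that, for every $n\ge g$, the vectors $v_1,\dots,v_{rn}$ form a basis of
\[
\{v\in A^r:\ \text{the entries of $Gv$ have poles of order at most $n+g-1$ at }\infty\}.
\]
The sequence $\varphi_1,\varphi_2,\dots$ is the case $r=1$, $G=1$.

We begin with a case in which the columns can be written down at once. Let $C$ be the curve $y^2=f(x)$ with $f$ monic of degree $2g+1$, and let the $\varphi_j$ be the monomials $x^a$ and $yx^a$. Baker's even functions $\wp_{1g},\dots,\wp_{gg}\in L(2)$ solve the inversion problem: at the image in $J$ of a general divisor $B_1+\dots+B_g$,
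\begin{equation}\label{inv}
x^g-\sum_{l=1}^g\wp_{lg}\,x^{l-1}=\prod_{j=1}^g\bigl(x-x(B_j)\bigr).
\end{equation}
For $h\in\CC[x,x^{-1}]\oplus y\,\CC[x,x^{-1}]$, let $h_+$ be obtained by discarding the terms with a negative power of $x$. We apply this to matrices entry by entry.

\begin{proposition}\label{explicit}
Let $C$ be hyperelliptic as above. Let $M_1,\dots,M_{g+1}$ be constant $k\times k$ matrices, let $I$ be the unit matrix, and put $\varepsilon=\sum_{l=1}^{g+1}yx^{-l}M_l$. For $n\ge g+1$ and $u=u_1+\dots+u_n$,
\begin{multline*}
(-1)^{nk}\det\Bigl(M_{g+1}-\sum_{l=1}^g\wp_{lg}(u)M_l\Bigr)\,\Phi_n^{2k}\\
=\begin{vmatrix}
\varphi_1I&\cdots&\varphi_{n-1}I&(\varepsilon\varphi_1)_+&\cdots&(\varepsilon\varphi_{n+1})_+\\
0&\cdots&0&\varphi_1I&\cdots&\varphi_{n+1}I
\end{vmatrix},
\end{multline*}
where each of the two displayed rows stands for its values at $P_1,\dots,P_n$.
\end{proposition}

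\begin{proof}
Take the $P_i$ general. Let $s\in\varphi_{n+1}+\langle\varphi_1,\dots,\varphi_n\rangle$ vanish at all the $P_i$, and put $\bar s(x,y)=s(x,-y)$. The remaining $g$ zeros of $s$ have image $-u$ in $J$. By \eqref{inv},
\[
s\bar s=\pm U(x)\prod_i(x-x(P_i)),\qquad U(x)=x^g-\sum_l\wp_{lg}(u)x^{l-1}.
\]
The differential $\omega=\bar s\,dx\big/\bigl(y\prod_i(x-x(P_i))\bigr)$ has at most simple poles at the $P_i$ and no other poles. It has a zero of order exactly $n+g-2$ at $\infty$. Put $\lambda(h)=\operatorname{Res}_\infty h\omega$. Then $\lambda$ kills every function whose pole at $\infty$ has order at most $n+g-2$. In particular it kills $\varphi_1,\dots,\varphi_{n-1}$, and also every $h-h_+$, whose pole there has order at most $2g-1$. Moreover $\lambda(\varphi_n)\ne0$.

For $h\in A$, the residue theorem shows that $\lambda(h)$ depends only on the values $h(P_i)$. Since $\Delta_n\neq0$, it follows that $h$ agrees at the $P_i$ with $\bigl(\lambda(h)/\lambda(\varphi_n)\bigr)\varphi_n$ plus a combination of $\varphi_1,\dots,\varphi_{n-1}$.

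Now $\lambda((yx^{-l}s)_+)=\pm\operatorname{Res}_\infty x^{-l}U\,dx$. This is the coefficient of $x^{l-1}$ in $U$, multiplied by a constant independent of $l$. Taking $l=g+1$ shows that the constant is $\lambda(\varphi_n)$, because $yx^{-g-1}s$ and $\varphi_n$ have the same leading term at $\infty$. Therefore
\[
\lambda((\varepsilon s)_+)/\lambda(\varphi_n)=M:=M_{g+1}-\sum_l\wp_{lg}(u)M_l.
\]

By column operations, replace the last block column of the determinant by the one with entries $(\varepsilon s)_+$ and $sI$. Its lower half vanishes. Move it past the $n$ preceding block columns, which gives the sign $(-1)^{nk}$. The matrix is now block triangular, and its diagonal blocks have determinants $\Delta_n^k\det M$ and $\Delta_n^k$.
\end{proof}

We return to an arbitrary curve. The main theorem is as follows.

\begin{theorem}\label{main}
There is a constant $c$, depending only on $(C,\infty)$, with the following property. Let $m\ge1$, let $F$ be a nonzero element of $L(m)$, and let $r\ge c\,m^{g/2}$ be an integer. Then $A^r$ has an ordered basis $v_1,v_2,\dots$ such that
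\begin{equation}\label{formula}
F(u_1+\dots+u_n)\,\Phi_n^{\,r}=[v_1,\dots,v_{rn}]
\end{equation}
for every $n\ge g$.
\end{theorem}

The proof is divided into Lemmas \ref{chain} and \ref{short}. A \emph{chain of length $r$ for $F$} consists of points $Q_0,\dots,Q_r\in C^\circ$ with $Q_r=Q_0$, and constants $c_{ab}$ for $0\le b<a\le r$, such that the recursion
\[
T_0=1,\qquad T_a=\sum_{b<a}c_{ab}\,S(Q_a,Q_b)\,T_b
\]
ends with $T_r=F$. The points need not be distinct.

\begin{lemma}\label{chain}
If a nonzero $F\in R$ has a chain of length $r$, then $A^r$ has an ordered basis satisfying \eqref{formula} for every $n\ge g$.
\end{lemma}

\begin{proof}
Put $c_{aa}=-1$, and $c_{ab}=0$ for $b>a$. Then
\begin{equation}\label{hess}
\det\bigl(c_{ab}\,S(Q_a,Q_b)\bigr)_{1\le a\le r,\ 0\le b\le r-1}=F.
\end{equation}
Indeed, add $T_b$ times column $b$ to column $0$, for $1\le b\le r-1$. Column $0$ becomes ${}^t(0,\dots,0,F)$, and the complementary minor is triangular with diagonal entries $-1$.

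\emph{The module.} Let $W$ be the $A$-module of vectors $f={}^t(f_0,\dots,f_{r-1})$ of meromorphic functions on $C$ such that, on $C^\circ$, the function $f_b$ has at most a simple pole at $Q_b$ and no other pole. Write
\[
f_b\langle Q\rangle=f_b(Q)\quad(Q\ne Q_b),\qquad
f_b\langle Q_b\rangle=\lim_{P\to Q_b}E(P,Q_b)f_b(P).
\]
Define $\ell=(\ell_1,\dots,\ell_r):W\to\CC^r$ by
\[
\ell_a(f)=\sum_{b=0}^{r-1}c_{ab}\,f_b\langle Q_a\rangle .
\]
For $h\in A$ we have $\ell_a(hf)=h(Q_a)\ell_a(f)$. Hence $N=\ker\ell$ is an $A$-submodule of $W$. Let $W_n\subset W$ and $N_n\subset N$ consist of the vectors whose entries have poles of order at most $n+g-1$ at $\infty$.

\emph{The determinant.} Let $n\ge g$. Choose $\eta_b\in H^0((2g-1)\infty+Q_b)$ with $\eta_b\langle Q_b\rangle=1$, and let $e_b$ be the unit vectors. The vectors $\varphi_je_b$ $(j\le n)$ and $\eta_be_b$ form a basis of $W_n$. For general points $P_1,\dots,P_n$ we compute, in this basis, the determinant of
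\[
\Psi:W_n\longrightarrow\CC^{rn}\oplus\CC^r,\qquad f\longmapsto\bigl(f(P_1),\dots,f(P_n),\ell(f)\bigr).
\]
Put $D=\sum P_i$, $u=u(D)$, and
\[
\rho(P)=\frac{\prod_iE(P,P_i)}{E(P,\infty)^n\,w(P)},\qquad
s_b=\frac{H_{D-Q_b}}{\theta(u)\,\rho(Q_b)}.
\]
By Lemma \ref{HD}, $s_b$ lies in $H^0((n+g-1)\infty+Q_b-D)$, and
\[
s_b\langle Q_a\rangle=S(Q_a,Q_b;u)\,\frac{\rho(Q_a)}{\rho(Q_b)},
\]
whether or not $Q_a=Q_b$. In particular $s_b\langle Q_b\rangle=1$, so $s_b-\eta_b$ is a combination of $\varphi_1,\dots,\varphi_n$. We may thus replace each $\eta_b$ by $s_b$ without changing $\det\Psi$.

Since $s_b$ vanishes on $D$, the matrix of $\Psi$ is now block triangular. One diagonal block has determinant $\pm\Delta_n^r$. The other is the matrix in \eqref{hess}, with row $a$ multiplied by $\rho(Q_a)$ and column $b$ divided by $\rho(Q_b)$. These factors cancel in the determinant, because $Q_r=Q_0$. Hence
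\[
\det\Psi=\pm F(u)\,\Delta_n^r,
\]
with a sign depending only on $n$ and $r$.

This is not identically zero. So $\ell$ maps $W_n$ onto $\CC^r$, and $\dim N_n=rn$. Choose $f^1,f^2,\dots\in N$ so that $f^1,\dots,f^{rn}$ is a basis of $N_n$ for each $n\ge g$. Extend this basis to a basis of $W_n$, independent of the $P_i$, and compute $\det\Psi$ once more. With Lemma \ref{rankone} we obtain
\begin{equation}\label{fdet}
[f^1,\dots,f^{rn}]=c_n'\,F(u)\,\Phi_n^{\,r}
\end{equation}
for a constant $c_n'\ne0$.

\emph{Removal of the finite poles.} The ring $A$ is a Dedekind domain. Let $\mathfrak m_Q$ be the maximal ideal of a point $Q$. We have shown that $W/N\cong\bigoplus_{a=1}^rA/\mathfrak m_{Q_a}$. Hence, as fractional ideals,
\[
\textstyle\bigwedge^rN=\Bigl(\bigwedge^rW\Bigr)\prod_{a=1}^r\mathfrak m_{Q_a}
=\prod_{b=0}^{r-1}\mathfrak m_{Q_b}^{-1}\prod_{a=1}^r\mathfrak m_{Q_a}=A.
\]
By Steinitz's theorem $N$ is free. So $N=GA^r$ for a matrix $G$ whose determinant is a unit of $A$, that is, a nonzero constant.

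The vectors $v_j=G^{-1}f^j$ form an ordered basis of $A^r$, and
\[
[v_1,\dots,v_{rn}]=(\det G)^{-n}[f^1,\dots,f^{rn}].
\]
Finally, rescale $v_{rn}$ for $n=g,g+1,\dots$ in turn. Then \eqref{fdet} becomes \eqref{formula}.
\end{proof}

For $F=1$, the chain $T_1=T_0$ gives $r=1$ and $N=A$. This is the case of \eqref{On}.

\begin{lemma}\label{short}
There is a constant $c$ such that, for all $m\geq 1$, every $F\in L(m)$ has a chain of length at most $c\,m^{g/2}$.
\end{lemma}

\begin{proof}
Fix $Q_0\in C^\circ$, and call $T_a$ a \emph{base term} if $Q_a=Q_0$. There are two operations which produce new base terms.
\begin{itemize}
\item A linear combination of any number of earlier base terms costs one step, because $S(Q_0,Q_0)=1$.
\item The product of a base term by an element $h\in R$ costs a number of steps depending only on $h$. Indeed, write $h$ as in Proposition \ref{span}, follow each of the walks starting from the given term, and combine the results.
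\end{itemize}

The system $|2\Theta|$ is ample and has no base points. Choose $t_1,\dots,t_g\in L(2)$ so that $\theta^2,\theta^2t_1,\dots,\theta^2t_g$ have no common zero. They define a finite morphism $J\to\mathbf P^g$. Hence $\bigoplus_{k\geq0}L(2k)$ is a finitely generated graded module over the coordinate ring of $\mathbf P^g$. So there are $h_1,\dots,h_s\in R$, independent of $m$, such that every $F\in L(m)\subset L(2m)$ has the form
\[
F=\sum_{j=1}^sh_j\,p_j(t_1,\dots,t_g),\qquad\deg p_j\le m.
\]
It is therefore enough to obtain a polynomial $p(t_1,\dots,t_g)$ of degree at most $m$ by $O(m^{g/2})$ linear combinations and multiplications by the $t_i$.

Let $q=\lfloor\sqrt m\rfloor+1$, so that $m<q^2\le4m$. Writing the exponents of $t_3,\dots,t_g$ in base $q$, we have
\[
p=\sum_{0\le d_3,\dots,d_g<q}t_3^{qd_3}\cdots t_g^{qd_g}\sum_{0\le e<q^2}t_2^e\,p_{d,e}.
\]
Here each $p_{d,e}$ is a linear combination of the $q^g$ monomials
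\[
t_1^{b_1}t_3^{b_3}\cdots t_g^{b_g},\qquad 0\le b_1<q^2,\quad 0\le b_3,\dots,b_g<q.
\]
(For $g=2$ the outer sum has a single term.) These monomials take fewer than $q^g$ multiplications in all, since each of them except $1$ comes from an earlier one by a single multiplication. The $p_{d,e}$ take $q^g$ linear combinations. By Horner's rule, the $q^{g-2}$ inner sums take at most $2q^g$ operations. Multiplying them by the outer monomials takes at most $(g-2)q^g$, and the final sum takes one. The total is at most $(g+3)q^g\le(g+3)2^gm^{g/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the chain of Lemma \ref{short}, and repeat its last term until its length is $r$. Then apply Lemma \ref{chain}.
\end{proof}

\begin{corollary}\label{ratio}
Let $J'$ be an Abelian variety, and let $\iota:C\to J'$ be a morphism with $\iota(\infty)=0$ whose image generates $J'$. For every nonzero meromorphic function $h$ on $J'$, there are an integer $r$ and ordered bases $(v_j)$ and $(v'_j)$ of $A^r$ such that
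\[
h\bigl(\iota(P_1)+\dots+\iota(P_n)\bigr)=\frac{[v_1,\dots,v_{rn}]}{[v'_1,\dots,v'_{rn}]}\qquad\text{for all }n\ge g.
\]
\end{corollary}

\begin{proof}
The map $\iota$ induces a surjective homomorphism $J\to J'$. The pull-back of $h$ is a quotient of two nonzero elements of $R$. Apply Theorem \ref{main} to both, with the same $r$.
\end{proof}

\section{Determinant Expression of Multiplication Formulae}

Let $z$ be a local coordinate on an open subset of $C^\circ$, and let primes denote differentiation with respect to $z$. For $n\ge g$, put
\[
\psi_n(P)=\lim_{P_1,\dots,P_n\to P}\frac{\Phi_n}{\prod_{i<j}(z(P_j)-z(P_i))}
=c_n\frac{\theta(nu(P))\,e(P)^{n(n-1)/2}}{E(P,\infty)^{n^2}\,w(P)^n},
\]
where $e(P)=\lim_{Q\to P}E(P,Q)/(z(Q)-z(P))$. For the curve of \cite{O3} and $dz=dx/2y$, this is the function $\pm\sigma(nu)/\sigma_2(u)^{n^2}$, by \eqref{On} and \cite[Lemma 4.1]{O3}. So \cite[Theorem 4.2]{O3} corresponds to the case $F=1$, $r=1$ of the following theorem.

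\begin{theorem}\label{kiepert}
Let $F\in R$, and let $v_1,v_2,\dots\in A^r$ satisfy \eqref{formula}, as in Theorem \ref{main}. For every $n\ge g$,
\[
\bigl(1!\,2!\cdots(n-1)!\,\psi_n(P)\bigr)^r\,F(nu(P))=
\begin{vmatrix}
v_1&v_2&\cdots&v_{rn}\\
v_1'&v_2'&\cdots&v_{rn}'\\
\vdots&\vdots&&\vdots\\
v_1^{(n-1)}&v_2^{(n-1)}&\cdots&v_{rn}^{(n-1)}
\end{vmatrix}(P).
\]
\end{theorem}

\begin{proof}
In $[v_1,\dots,v_{rn}]$, replace the $i$-th block of rows by its divided difference at $z(P_1),\dots,z(P_i)$. This divides the determinant by $\prod_{i<j}(z(P_j)-z(P_i))^r$. As the points tend to $P$, the $i$-th block tends to $\bigl(v_j^{(i-1)}(P)/(i-1)!\bigr)_j$.

Applied to $\Delta_n$, this shows that $\psi_n$ is a nonzero multiple of the Wronskian of $\varphi_1,\dots,\varphi_n$. Hence $\theta(nu(P))\ne0$ for general $P$, and $F$ is holomorphic at $nu(P)$. We may therefore pass to the limit in \eqref{formula}.
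\end{proof}

\section{The Size of the Blocks}

Let $\cP$ be the Poincar\'e bundle on $C\times J$ which is trivial along $\infty\times J$. The letter $p$ denotes the projection along $C$. For a vector bundle $\cE$ on $C$ of rank $r$ and degree $r(g-1)$, put
\[
\Theta_\cE=\{u\in J:\ H^0(C,\cE\otimes\cP_u^{-1})\ne0\}.
\]
We recall the following facts; see \cite{B}. If $\Theta_\cE\ne J$, then $\cE$ is semistable, and $\Theta_\cE$ is a divisor, defined by the determinant of a two-term complex of vector bundles representing $Rp_*(\cE\otimes\cP^{-1})$. For $\cE=\cO_C((g-1)\infty)$ it is $\Theta$. The semistable bundles of rank $r$ with determinant $\cO_C(r(g-1)\infty)$ have a moduli space of dimension $(r^2-1)(g-1)$. On the open subset where $\Theta_\cE\ne J$, the assignment $\cE\mapsto\Theta_\cE$ is a morphism to $|r\Theta|$.

Let $n\ge2g$, let $X=\Sym^nC^\circ$, and let $a:X\to J$ be the Abel map. Then $\Sym^nC$ is a projective bundle over $J$, in which the divisors containing $\infty$ form a bundle of hyperplanes. So $a$ is a bundle of affine spaces. Let $\cD\subset C\times X$ be the universal divisor, and put $\cT=p_*\cO_\cD$, a vector bundle of rank $n$. By restriction to $\cD$, vectors $v_1,\dots,v_{rn}\in A^r$ define a map
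\[
\mathrm{ev}_v:\cO_X^{rn}\longrightarrow\cT^{\oplus r}.
\]

\begin{lemma}\label{divisor}
Let $F$ be a nonzero meromorphic function on $J$. Suppose that \eqref{formula} holds for one $n\ge2g$ and some $v_1,\dots,v_{rn}\in A^r$. Then
\[
\dv(\det\mathrm{ev}_v)=a^*(\dv F+r\Theta),
\]
and in particular $F\in L(r)$. If the $v_j$ are the first terms of an ordered basis, then $\dv F+r\Theta=\Theta_\cE$ for a semistable bundle $\cE$ of rank $r$ and determinant $\cO_C(r(g-1)\infty)$.
\end{lemma}

\begin{proof}
First let $(v_j)$ be any ordered basis, with matrix $G$. Let $\cE$ be the bundle which equals $\cO^r$ on $C^\circ$, and whose sections near $\infty$ are the $v$ such that $Gv$ has a pole of order at most $g-1$. For every $k\ge g$, the space $H^0(\cE(k\infty))$ has the basis $v_1,\dots,v_{rk}$. By Riemann--Roch, $\deg\cE=r(g-1)$ and $H^1(\cE(n\infty))=0$. As $\cE$ is trivial on $C^\circ$, its determinant is $\cO_C(r(g-1)\infty)$.

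The bundle $\cO(\cD-n\infty)$ on $C\times X$ is trivial along $\infty\times X$, so it is the pull-back of $\cP$. The exact sequence
\[
0\to\cE(n\infty-\cD)\to\cE(n\infty)\to\cO_\cD^{\,r}\to0
\]
on $C\times X$ therefore shows that
\begin{equation}\label{complex}
\text{the complex $\mathrm{ev}_v$ represents }a^*Rp_*(\cE\otimes\cP^{-1}).
\end{equation}
So $\dv(\det\mathrm{ev}_v)=a^*\Theta_\cE$, provided that this determinant is not identically zero. In particular $\dv(\det\mathrm{ev}_\varphi)=a^*\Theta$.

For arbitrary $v_j$, formula \eqref{formula} says that $\det\mathrm{ev}_v=\pm(a^*F)(\det\mathrm{ev}_\varphi)^r$. Since $a$ is smooth and surjective, all the assertions follow.
\end{proof}

Together with Theorem \ref{main}, this proves the statement on theta divisors of bundles made in the Introduction.

\begin{theorem}\label{lower}
Let $F$ be a general element of $L(m)$.
\begin{enumerate}
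\item If an ordered basis of $A^r$ satisfies \eqref{formula} for all $n\ge g$, then
\[
(r^2-1)(g-1)\ge m^g-1.
\]
In particular $r\ge m^{g/2}/\sqrt{g-1}$.
\item Let $\nu$ be the least integer with $2^\nu>g!\,m^g$, and let $n=g\nu$. If any vectors $v_1,\dots,v_{rn}\in A^r$ satisfy \eqref{formula} for this $n$, then $r\ge m^{g/2}/(\sqrt2\,g\nu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each part only finitely many $r$ violate the inequality. So it is enough to exclude each of them for general $F$.

(1) By Lemma \ref{divisor} we may assume that $r\ge m$. The divisors $\dv F+r\Theta$, for nonzero $F\in L(m)$, form a linear subspace of $|r\Theta|$ of dimension $m^g-1$. The divisors $\Theta_\cE$ lie in a closed subset of dimension at most $(r^2-1)(g-1)$. Now apply Lemma \ref{divisor} again.

(2) We use a zero estimate in the manner of Masser and W\"ustholz \cite{MW}. Choose very general points $P_i,P_i'\in C^\circ$ for $1\le i\le n$, and put $\delta_i=u(P_i')-u(P_i)\in J$. Then $\Delta_n\ne0$ at each of the $2^n$ selections of one point from every pair. Also, every sum $\sum\epsilon_i\delta_i$ with $\epsilon_i\in\{0,\pm1\}$, not all zero, generates a Zariski dense subgroup of $J$. This holds because $J$ has only countably many closed algebraic subgroups and is generated by the differences of points of $C$.

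Divide the indices into $g$ groups of size $\nu$. Let $\Sigma_j$ be the set of the $2^\nu$ subset sums of the $\delta_i$ in the $j$-th group. We claim that a nonzero $F\in L(m)$ cannot vanish on the whole set
\begin{equation}\label{grid}
u(P_1)+\dots+u(P_n)+\Sigma_1+\dots+\Sigma_g\ \subset\ J\setminus\Theta .
\end{equation}

Let $Z_0$ be the support of $\dv F+m\Theta$, and put $Z_j=\{u:u+\Sigma_j\subset Z_{j-1}\}\subset Z_{j-1}$. Each $Z_j$ is an intersection of translates of $Z_0$. Measure degrees with respect to $m\Theta$. Intersecting a closed set with a translate of $Z_0$ does not increase the sum of the degrees of its irreducible components. Hence each $Z_j$ has at most $\deg J=g!\,m^g$ components.

Suppose that $Z_j$ has a component $Y$ with $\dim Y=\dim Z_{j-1}$. Then the $2^\nu$ translates $Y+s$, $s\in\Sigma_j$, are components of $Z_{j-1}$, so two of them coincide. Thus $Y$ is stable under a dense subgroup, which is impossible since $Y\ne J$. So the dimension drops at each step, and $Z_g$ is empty. This proves the claim.

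It follows that the values of the left side of \eqref{formula} at the $2^n$ selections define an injective linear map $L(m)\to\CC^{2^n}$. The values of the right side are fixed polynomials in the $2n^2r^2$ entries of the vectors $v_j(P_i)$ and $v_j(P_i')$. If $2n^2r^2<m^g$, the functions $F$ satisfying \eqref{formula} therefore lie in a proper closed subset of $L(m)$.
\end{proof}

If $g\ge3$ and $m\ge2$, part (1) gives $r>m$. So for general $F$ a factor $\theta^{r-m}$ must occur. Counting parameters does not exclude a formula for a high power $F^k$ with $r=km$, in which no such factor would appear. Indeed, by a theorem of Backelin and Herzog \cite{BH}, every homogeneous polynomial has a power which is the determinant of a matrix of linear forms. We show that the analogue for theta functions is false.

Let $p_2$ be the class of $\frac16p_*\bigl(c_1(\cP)^3\bigr)$ in $\CH^2(J)_\QQ$ modulo algebraic equivalence. Up to sign, it is the component of codimension two of the Fourier transform of the class of $C$. Ceresa's theorem \cite{C} says that $p_2\ne0$ for a very general curve of any genus $g\ge3$; see the Introduction of \cite{P} for this formulation.

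\begin{theorem}\label{ceresa}
Suppose that $g\ge3$ and $p_2\ne0$. Let $m\ge3$, and let $F$ be a very general element of $L(m)$. Then there are no integers $k\ge1$, $n\ge2g$ and vectors $v_j\in A^{km}$ such that
\[
F(u_1+\dots+u_n)^k\,\Phi_n^{km}=[v_1,\dots,v_{kmn}].
\]
\end{theorem}

\begin{proof}
The system $|m\Theta|$ is very ample, so $Z=\dv F+m\Theta$ is smooth and irreducible. Moreover the restriction $\NS(J)_\QQ\to\NS(Z)_\QQ$ is onto. For $g\ge4$ this follows from the Lefschetz hyperplane theorem. For $g=3$ it is the Noether--Lefschetz theorem \cite{Mo}, which gives this conclusion for a very general member $Z$ of a very ample system on a smooth projective threefold $J$ whenever $h^{2,0}(Z)>h^{2,0}(J)$. Here $h^{2,0}(Z)=m^3+2>3$.

Suppose that the formula holds. By Lemma \ref{divisor}, $\mathrm{ev}_v$ is an isomorphism over $X'=a^{-1}(J\setminus Z)$. Hence $\ch_2(\cT)=0$ in $\CH^2(X')_\QQ$. Let $\xi$ be the class of $Rp_*(\cO_C((g-1)\infty)\otimes\cP^{-1})$ in the Grothendieck group of $J$. By \eqref{complex} for the sequence $\varphi_j$, we have $a^*\xi=n[\cO_X]-[\cT]$.

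Pull-back along a bundle of affine spaces is an isomorphism on Chow groups. So $\ch_2(\xi)$ vanishes on $J\setminus Z$, and it is the direct image of a $\QQ$-divisor on $Z$. By the first paragraph, it is algebraically equivalent to $Z\cdot H$ for a $\QQ$-divisor $H$ on $J$. Since $[-1]^*$ acts trivially on $\NS(J)$, the class $\ch_2(\xi)$ is fixed by $[-1]^*$ modulo algebraic equivalence.

On the other hand, the Grothendieck--Riemann--Roch theorem gives
\[
\ch(\xi)=p_*\bigl(e^{-c_1(\cP)}(1+\delta)\bigr),\qquad\delta=(g-1)\infty-\tfrac12K_C.
\]
The divisor $\delta$ has degree zero, so $\ch_2(\xi)=-p_2$ modulo algebraic equivalence. But $(1\times[-1])^*\cP\cong\cP^{-1}$, so $[-1]^*p_2=-p_2$. Hence $p_2=0$, contrary to the assumption.
\end{proof}

\begin{remark}\label{hyp}
For hyperelliptic curves $p_2=0$, and Theorem \ref{ceresa} does not apply. On such a curve, let $F\in L(2d)$ be a polynomial of degree $d\geq1$ in $\wp_{1g},\dots,\wp_{gg}$. Applying \cite{BH} to its homogenization, we find an integer $k\ge1$ and matrices $M_l$ of size $kd$ with
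\[
F^k=\det\Bigl(M_{g+1}-\sum_{l=1}^g\wp_{lg}M_l\Bigr).
\]
Proposition \ref{explicit} then expresses $F(u_1+\dots+u_n)^k\,\Phi_n^{2kd}$ as a determinant with columns in $A^{2kd}$, for all $n\ge g+1$. So for these functions no additional factor is needed. We do not know whether the same is true of every $F\in L(m)$ on a hyperelliptic Jacobian.
\end{remark}

\end{document}
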